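\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}

\title[Hypercyclic algebras and trivial monodromy]{Hypercyclic algebras for differential operators and trivial monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A16; Secondary 34M35, 46E10}
\keywords{Hypercyclic algebras; Schr\"odinger operators; monodromy; Darboux transformations}

\begin{document}
\begin{abstract}
We show that a Schr\"odinger operator whose potential is rational and bounded at infinity supports a hypercyclic algebra if and only if its potential is, up to an additive constant, a rational Korteweg--de Vries potential. We also determine which operators $P(D+b)$, with $P$ a polynomial and $b$ rational, support one. In particular $D+z$ has no hypercyclic algebra on the space of entire functions, although each fixed non-constant polynomial in a generic function is hypercyclic for it.
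\end{abstract}
\maketitle

\section{Introduction}
A vector is \emph{hypercyclic} for an operator $T$ if its orbit is dense. When $T$ acts on a topological algebra, a \emph{hypercyclic algebra} is a subalgebra all of whose non-zero elements are hypercyclic. We work on the algebra $H(\Omega)$ of holomorphic functions on a simply connected domain $\Omega\subset\C$, and we require a hypercyclic algebra to contain a non-constant function.

The subject began with convolution operators on $H(\C)$. Aron, Conejero, Peris and Seoane-Sep\'ulveda~\cite{ACPS} showed that no square is hypercyclic for a translation, while Shkarin~\cite{Shk} and Bayart and Matheron~\cite{BM} constructed hypercyclic algebras for the differentiation operator $D$. Many other convolution operators $\Phi(D)$ were treated in \cite{BCP,BP,Bay,BEP,BCJP}. In particular, the following is known.

\begin{theorem}{\bf (Bayart~\cite{Bay}; B\`es, Ernst and Prieto~\cite{BEP})}\label{T:known}
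If $\Phi$ is a non-constant entire function of subexponential growth and $|\Phi(0)|\le1$, then $\Phi(D)$ supports a hypercyclic algebra on $H(\C)$.
\end{theorem}

Hypercyclic algebras also exist for all hypercyclic weighted shifts on $H(\C)$ \cite{BCJP}, and for typical operators in certain spaces of operators~\cite{AGG}. In the negative examples known to us, already the powers of a single vector cannot all be hypercyclic. One might therefore expect every hypercyclic differential operator to have a hypercyclic algebra.

\begin{question}\label{Q:1}
\emph{Which linear differential operators support a hypercyclic algebra?}
\end{question}

No invariant of linear conjugacy can decide this: every monic differential operator of order $N$ with entire coefficients is conjugate to $D^N$ on $H(\C)$ \cite{DL}. We answer Question~\ref{Q:1} for two basic families. In both, hypercyclic algebras are exceptional, and they occur exactly when the operator comes from a convolution operator in the following sense. Call $T$ a \emph{rational Darboux transform} of $P(D)$, where $P$ is a polynomial, if
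\[
TA=A\,P(D)
\]
for some non-zero differential operator $A$ with rational coefficients. Say that $T$ has \emph{trivial monodromy} if, for every $\lambda\in\C$, all solutions of $Tu=\lambda u$ are meromorphic on $\C$.

\begin{theorem}\label{T:S}
Let $V$ be a rational function, bounded at infinity and without poles in $\Omega$. The following are equivalent for $T=D^2+V$ on $H(\Omega)$.
\begin{enumerate}
\item[{\rm (i)}] $T$ supports a hypercyclic algebra.
\item[{\rm (ii)}] $T$ has trivial monodromy.
\item[{\rm (iii)}] $T$ is a rational Darboux transform of $D^2+V(\infty)$.
\item[{\rm (iv)}] A generic sequence in $H(\Omega)$ freely generates a dense hypercyclic algebra for~$T$.
\end{enumerate}
\end{theorem}

Up to an additive constant, these potentials are the rational Korteweg--de Vries potentials $2(\log\theta)''$, with $\theta$ an Adler--Moser polynomial \cite{AM,DG}.

\begin{theorem}\label{T:F}
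Let $P$ be a non-constant polynomial and $b$ a rational function without poles in $\Omega$. Then $P(D+b)$ supports a hypercyclic algebra on $H(\Omega)$ if and only if $b=c+R'/R$ for some constant $c$ and some non-zero rational function $R$.
\end{theorem}

Theorem~\ref{T:S} rests on the next two results. The second one also gives the sufficiency in Theorem~\ref{T:F}.

\begin{theorem}\label{T:N}
Let $V$ be meromorphic on $\C$ and holomorphic on $\Omega$. If $D^2+V$ supports a hypercyclic algebra on $H(\Omega)$, then it has trivial monodromy.
\end{theorem}

From now on $T$ denotes an operator
\begin{equation}\label{eq:T}
T=a_ND^N+\dots+a_1D+a_0,\qquad N\ge1,
\end{equation}
where $a_N$ is a non-zero constant and the other coefficients are meromorphic on $\C$ and holomorphic on $\Omega$.

\begin{theorem}\label{T:D}
If $T$ is a rational Darboux transform of some $P(D)$, then a generic sequence in $H(\Omega)$ freely generates a dense hypercyclic algebra for $T$.
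\end{theorem}

\begin{example}
If $b$ is a non-constant polynomial, then $P(D+b)$ has no hypercyclic algebra on $H(\C)$. This applies to $D+z$, one of the hypercyclic operators of Kim~\cite{Kim}.
\end{example}

\begin{example}
Suppose that $\Omega$ avoids the poles below. Each of $D+l/z$ and $D^2-l(l+1)/z^2$ has a hypercyclic algebra precisely when $l\in\Z$. For distinct points $z_1,\dots,z_m$, the operator $D^2-2\sum_i(z-z_i)^{-2}$ has one precisely when
\[
\sum_{j\ne i}(z_i-z_j)^{-3}=0\qquad(1\le i\le m),
\]
since these equations express trivial monodromy \cite{DG,GV}. They can be solved only when $m$ is a triangular number~\cite{AMM}.
\end{example}

The obstruction cannot be seen on the powers of a function, nor on any countable family of polynomials in it.

\begin{proposition}\label{P:p}
Let $\Omega$ be a disc or the plane. Then $T$ is mixing, and for each non-constant polynomial $p$ the function $p(f)$ is hypercyclic for a generic $f\in H(\Omega)$.
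\end{proposition}

\begin{remark}
We do not know whether $D^2+V$ can support a hypercyclic algebra when $V$ is rational and unbounded at infinity. For polynomial $V$, Theorem~\ref{T:N} gives no information.
\end{remark}

Theorem~\ref{T:N} is proved in Section~\ref{S:N}, Theorems~\ref{T:D} and~\ref{T:S} in Section~\ref{S:D}, Theorem~\ref{T:F} in Section~\ref{S:F}, and Proposition~\ref{P:p} in Section~\ref{S:p}.

\subsection{Notation and preliminaries}
``Generic'' refers to a dense $G_\delta$ set. We write $\|F\|_K=\sup_K|F|$ and $\|F\|_r=\sup_{|z|\le r}|F(z)|$. In estimates, $C$ and $c$ are positive constants which may change from line to line but do not depend on $n$ or $k$, and $n$ is assumed to be large.

Let $X$ be the universal cover of the complement of the poles of the coefficients of $T$. We identify $\Omega$ with one of its lifts. Each element of $\ker T^n$ extends to $X$. Given a base point $z_0$, let $Sy$ be the solution of $Tu=y$ with zero Cauchy data at $z_0$.

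\begin{lemma}\label{L:basic}
Let $K\subset X$ be compact, let $\Delta$ be a closed disc centered at $z_0$, and let $k\ge1$.
\begin{enumerate}
\item[{\rm (a)}] If $K'$ is a compact neighborhood of $K$, then $\|T^kF\|_K\le C^kk^{Nk}\|F\|_{K'}$.
\item[{\rm (b)}] $\|S^ky\|_K\le C^kk^{-Nk}\|y\|_{K'}$ for some compact $K'$. If $K=\Delta$ we may take $K'=\Delta$.
\item[{\rm (c)}] $\|v\|_K\le C^n\|v\|_\Delta$ for $v\in\ker T^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply Cauchy's estimates $k$ times on discs of radius $c/k$. Next, $Sy(z)=\int_{z_0}^zG(z,t)y(t)\,dt$, where the Cauchy kernel $G$ vanishes to order $N-1$ on the diagonal. Iterating along a path of length $\ell$ gives the factor $C^k\ell^{Nk}/(Nk)!$, and (b) follows. For (c), write $v=\sum_{k<n}S^ke_k$, where $e_k=T^kv-ST^{k+1}v$ is the element of $\ker T$ with the same Cauchy data as $T^kv$, and use (a) and (b).
\end{proof}

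Our negative results use hypercyclicity only through the next lemma. Its measure argument is of the kind used by Borichev to rule out common hypercyclic vectors for two-parameter families, see~\cite{AG}.

\begin{lemma}\label{L:BC}
Let $f$ be a non-constant element of a hypercyclic algebra for $T$, and let $\Delta\subset\Omega$ be a closed disc. There are an infinite set $I\subset\N$ and functions $v_j=v_{j,n}\in\ker T^n$ such that, for each fixed $j\ge1$,
\begin{equation}\label{eq:v}
\|f^j-v_j\|_\Delta\le C^nn^{-Nn}\qquad(n\in I\text{ large}).
\end{equation}
\end{lemma}
\begin{proof}
Fix $m$, and suppose that for each large $n$ there are $j\le m$ and $z_n\in\Delta$ with $|T^n(f^j)(z_n)|>2^n$. The points $(c_j)$ of the unit polydisc of $\C^m$ with $|\sum_jc_jT^n(f^j)(z_n)|\le1$ then have normalized measure at most $4^{-n}$. By the Borel--Cantelli lemma, some non-zero $F=\sum_jc_jf^j$ satisfies $\|T^nF\|_\Delta>1$ for all large $n$, and so is not hypercyclic.

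Hence there are $n_1<n_2<\cdots$ with $\|T^{n_m}(f^j)\|_\Delta\le2^{n_m}$ for $j\le m$. Take $I=\{n_m\}$ and $v_j=f^j-S^nT^n(f^j)$, with $z_0$ the center of $\Delta$.
\end{proof}

We always choose $\Delta$ of radius at most one, with $f$ injective and zero-free near $\Delta$.

A sequence $(F_n)_{n\in I}$ of holomorphic functions on a domain, or of numbers, is \emph{moderate} if $\|F_n\|_K\le n^{o(n)}$ for each compact $K$. It is \emph{negligible} if for each compact $K$ there is $c>0$ with $\|F_n\|_K\le n^{-cn}$ for large $n$. We drop the index $n$, and write $F\approx G$ if $F-G$ is negligible. The negligible sequences form an ideal in the ring of moderate ones, and $F^j\approx0$ implies $F\approx0$. By the two-constants theorem, \emph{a moderate sequence which is negligible on some disc is negligible on the whole domain.}

By Lemma~\ref{L:basic}(c) each $v_j$ is moderate on $X$. So, with $x=v_1$, \eqref{eq:v} gives
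\begin{equation}\label{eq:x}
x^j\approx v_j\in\ker T^n\quad\text{on }X\qquad(j\ge1).
\end{equation}

\section{Proof of Theorem~\ref{T:N}}\label{S:N}
Let $T=D^2+V$ support a hypercyclic algebra, and keep the notation $f,\Delta,v_j,x$. We fix a pole of $V$, which we may take to be $0$, and show that all eigenfunctions are meromorphic there.

Choose $r_0$ so that $0<|z|<r_0$ contains no pole, and let $Y\subset X$ be a component of the preimage of this punctured disc. Let $\sigma$ be composition with the deck transformation which preserves $Y$ and makes one turn around $0$. It is an algebra automorphism of $H(X)$ commuting with $T$. On $\ker(T-\lambda)$ it has determinant one, because Wronskians are constant. Its trace $\tau(\lambda)$ is an entire function.

\begin{lemma}\label{L:trace}
We have $\tau\equiv2$ and $\sigma x\approx x$.
\end{lemma}
\begin{proof}
Gronwall's inequality on $|z|=r$ gives $|\tau(\lambda)|\le C_r\exp(2\pi r|\lambda|^{1/2})$ for every $r<r_0$. So the Taylor coefficients of $\tau$ satisfy $|\tau_k|\le C_\epsilon\epsilon^kk^{-2k}$ for every $\epsilon>0$. By Lemma~\ref{L:basic}(a), $\tau(T)=\sum\tau_kT^k$ is a local operator:
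\begin{equation}\label{eq:local}
\|\tau(T)F\|_K\le C\|F\|_{K'}
\end{equation}
for any compact neighborhood $K'$ of $K$. The identity $\sigma+\sigma^{-1}=\tau(T)$ holds on all eigenfunctions. Differentiating it with respect to $\lambda$, we see that it holds on $\ker T^n$. With $x_\pm=\sigma^{\pm1}x$, \eqref{eq:x} therefore gives
\begin{equation}\label{eq:trace}
x_+^j+x_-^j\approx\tau(T)(x^j)\qquad(j\ge1).
\end{equation}

Let $z_0$ be the center of $\Delta$. At $z_0$ the right side of \eqref{eq:trace} tends to $\tau(T)(f^j)(z_0)$. Taking $j=1,2$ shows that $x_\pm(z_0)$ are bounded, so they tend to limits $y_\pm$ along a subsequence. Thus
\[
\tau(T)(p(f))(z_0)=p(y_+)+p(y_-)
\]
for each polynomial $p$ with $p(0)=0$. Let $F$ be holomorphic on $\Omega$ with $F(z_0)=0$. Take a small closed disc $B$ centered at $z_0$ such that $f(B)$ meets $\{0,y_+,y_-\}$ at most in $f(z_0)$. By Runge's theorem there are polynomials vanishing at $0$ which tend to $F\circ f^{-1}$ on $f(B)$ and to $0$ at $y_\pm$. Hence $\tau(T)F(z_0)=0$ by \eqref{eq:local}. Taking $F=u-1$, where $Tu=\lambda u$ and $u(z_0)=1$, we get $\tau(\lambda)=(\tau(T)1)(z_0)$. So $\tau$ is constant.

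Now \eqref{eq:trace} for $j=1,2,3$ yields
\[
x_++x_-\approx\tau x,\qquad 2x_+x_-\approx\tau(\tau-1)x^2,\qquad\tau(\tau-1)(\tau-2)x^3\approx0.
\]
Since $|x|\ge c$ on $\Delta$, we have $\tau\in\{0,1,2\}$. If $\tau\ne2$, then $x\,\sigma^2x=\sigma(x_+x_-)\approx0$. So $\sigma^2x$ is negligible on $\Delta$, hence on $X$, and $x\approx0$, which is false. Thus $\tau=2$, and $(x_+-x)^2\approx x_+^2-(x_++x_-)x_++x_+x_-=0$.
\end{proof}

\begin{lemma}\label{L:order}
The pole of $V$ at $0$ has order at most two.
\end{lemma}
\begin{proof}
Suppose that $V=az^{-d}(1+O(z))$ with $a\ne0$ and $d\ge3$, and put $Q(w)=1-w^{-d}$. We first find a smooth loop $\gamma$, winding once around $0$ and avoiding the zeros of $Q$, along which $\omega=\sqrt{Q(\gamma)}\,\gamma'$ is single-valued and stays in an open half-plane whose boundary passes through $0$.

The Schwarz--Christoffel map $\zeta=\int_1^w\sqrt Q$ sends the sector $0<\arg w<\pi/d$ conformally onto a half-plane with the closed fourth quadrant removed. The images of $(1,\infty)$ and $(0,1)$ are the positive real and the negative imaginary half-axes. The ray $\arg w=\pi/d$ goes to a line of direction $e^{i\pi/d}$ passing above $0$. Take the preimage of the perpendicular from $0$ to this line, reflect it in the ray, and rotate by the $d$-th roots of unity. We obtain a curvilinear polygon around $0$, with vertices at the zeros of $Q$, and $\arg d\zeta$ is constant on each side.

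Measured in $\zeta$, the angle at a vertex is $\pi+2\pi/d$ on the outside and $\pi+(d-2)\pi/d$ on the inside. So, moving counterclockwise, rounding a vertex on the outside increases $\arg d\zeta$ by $2\pi/d$, and rounding it on the inside decreases $\arg d\zeta$ by $(d-2)\pi/d$. These changes can be made monotone up to an arbitrarily small error. Round $\lceil d/2\rceil-1$ consecutive vertices on the outside, the next on the inside, the next $\lfloor d/2\rfloor-1$ on the outside, and the last on the inside. The total change is zero, and all partial sums lie in $[0,\pi-\pi/d]$. This gives $\gamma$.

Put $z=\epsilon w$, $\lambda=a\epsilon^{-d}$ and $\mu^2=a\epsilon^{2-d}$. On $\gamma$ the equation $Tu=\lambda u$ becomes $u_{ww}=\mu^2(Q+O(\epsilon))u$. Let $\epsilon\to0$ along a ray on which $\operatorname{Re}(\mu\omega)\ge c|\mu|$. Along $\gamma$, the functions $y_\pm=u\pm u_w/(\mu\sqrt Q)$ satisfy
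\[
y_\pm'=\pm\mu\omega y_\pm+O(1+|\mu\epsilon|)(|y_+|+|y_-|).
\]
For small $\epsilon$, the function $E=|y_+|^2-|y_-|^2$ therefore satisfies $E'\ge E$. A solution with $E(0)=1$ grows exponentially with the number of turns. This is impossible, since $\tau(\lambda)=2$ makes the monodromy unipotent.
\end{proof}

We may now write
\[
z^2V=-l(l+1)+U,\qquad U=\sum_{i\ge1}U_iz^i.
\]
The exponents at $0$ are $l+1$ and $-l$. So $2\cos2\pi l=\tau=2$, and we may take $l$ to be a non-negative integer. The Frobenius method gives eigenfunctions
\[
\varphi_\lambda=z^{l+1}(1+\cdots),\qquad\psi_\lambda=z^{-l}(1+\cdots)+\delta(\lambda)\varphi_\lambda\log z,
\]
entire in $\lambda$, where $\delta(\lambda)=\sum\delta_i\lambda^i$ is a polynomial and the first term of $\psi_\lambda$ contains no $z^{l+1}$. It remains to show that $\delta=0$. \emph{Assume from now on that $\delta\ne0$.} Then $U$ is not even, since the exponents differ by an odd integer.

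Write $\varphi_\lambda=\sum\Phi_k\lambda^k$ and $\psi_\lambda=\sum\Psi_k\lambda^k$. Then $T\Phi_k=\Phi_{k-1}$, $T\Psi_k=\Psi_{k-1}$, and the functions $\Phi_k,\Psi_k$ with $k<n$ form a basis of $\ker T^n$. For large $|\lambda|$, the Frobenius series shows that $\psi_\lambda$ and $\psi_\lambda'$ are $O(|\lambda|^C)$ on $|z|=c|\lambda|^{-1/2}$. Outside this circle $|V|\le C|\lambda|$, so Gronwall's inequality gives $\|\psi_\lambda\|_K\le C\exp(C|\lambda|^{1/2})$ for compact $K\subset Y$. Hence
\begin{equation}\label{eq:Psi}
\|\Psi_k\|_K\le C^{k+1}k^{-2k}.
\end{equation}
For $k\in\{l+1,l+3,\dots\}$, let $\phi_k=z^kg_k$ be the multiple of $\Phi_{(k-l-1)/2}$ with $g_k(0)=1$. Indices of $\phi$ and $g$ always run over this set.

\begin{lemma}\label{L:w}
There is a moderate sequence $w$ of holomorphic functions on $|z|<r_0$ with $w(0)=0$ such that:
\begin{enumerate}
\item[{\rm (a)}] $1/\|w\|_r$ is moderate for each $r<r_0$;
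\item[{\rm (b)}] for each $J>2\deg\delta$, we have $w^J\approx G$ for some finite sums $G=\sum_{k\ge J}c_k\phi_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $Y$, each $v\in\ker T^n$ has the form $\hat v+(2\pi i)^{-1}(\sigma v-v)\log z$, where $z^l\hat v$ and $\sigma v-v$ are holomorphic on $|z|<r_0$. Since $\sigma v_j\approx v_j$, we have $v_j\approx\hat v_j$ on $Y$, and so $\hat v_1^{\,l+1}\approx\hat v_{l+1}$.

Let $1\le e\le l$, and suppose that the Laurent coefficients of $\hat v_1$ of index less than $-e$ are negligible. The coefficient of $z^{-e(l+1)}$ in $\hat v_{l+1}$ is zero, so the coefficient of $z^{-e}$ in $\hat v_1$ has negligible $(l+1)$-th power. By induction the principal part of $\hat v_1$ is negligible. Thus $x\approx u$ on $Y$, with $u$ holomorphic and moderate on $|z|<r_0$. Put $w=u(u-u(0))$.

If (a) failed, then $x(x-u(0))$ would be negligible on $X$ along an infinite subset of $I$. Then $f(f-u(0))$ would tend to $0$ on $\Delta$ along this subset, which is impossible because $f$ is non-constant and zero-free there.

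By \eqref{eq:x}, $w^J\approx v$ on $Y$ for some $v=\sum_{k<n}(\alpha_k\Phi_k+\beta_k\Psi_k)$ with $\sigma v\approx v$. The coefficients of $z^{l+1}$, $z^{-l}$ and $z^{l+1}\log z$ in $T^kv$ are $\alpha_k$, $\beta_k$ and $\sum_i\delta_i\beta_{k+i}$. For fixed $k$ we have $T^kv\approx T^k(w^J)=O(z^{J-2k})$. So $\alpha_k\approx0$ if $2k+l+1<J$, and $\beta_k\approx0$ if $k<\deg\delta$. Lemma~\ref{L:basic}(a), applied to $\sigma v-v$, gives for all $k$
\[
\Big|\sum_i\delta_i\beta_{k+i}\Big|\le C^{k+1}k^{2k}n^{-cn}.
\]
Since $\delta\ne0$, induction on $k$ gives $|\beta_k|\le C^{k+1}k^{2k}n^{-cn}$, with new constants. By \eqref{eq:Psi}, $\sum\beta_k\Psi_k\approx0$, and (b) follows.
\end{proof}

We next show that sums of the $\phi_k$ obey an approximate reflection law. This law will turn out to be incompatible with taking powers.

\begin{lemma}\label{L:g}
On some disc centered at $0$ we have, uniformly,
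\[
g_k(z)=1+\frac{h(z)-\frac12U_1z\log k}{k}+O(k^{-7/4}),\qquad h(z)=h_1z-\sum_{i\ge2}\frac{U_iz^i}{2(i-1)},
\]
for some constant $h_1$.
\end{lemma}
\begin{proof}
Let $\chi(k)=(k-l-1)(k+l)$, and let $[\,\cdot\,]_i$ denote the $i$-th Taylor coefficient. The relation $T\phi_k=\chi(k)\phi_{k-2}$ reads
\[
\chi(k+i)[g_k]_i-\chi(k)[g_{k-2}]_i=-[Ug_k]_i.
\]
Since $\chi(l+1)=0$, for $i\ge1$ this recurrence has the solution
\begin{equation}\label{eq:g}
[g_k]_i=-\sum_{j\le k}\omega_{kji}[Ug_j]_i,\qquad\omega_{kji}=\frac1{\chi(j+i)}\prod_{j<j'\le k}\frac{\chi(j')}{\chi(j'+i)},
\end{equation}
where $j,j'$ run over $l+1,l+3,\dots$. The weights are positive and decrease with $i$. For $i=1,2$ we have $\chi(j)/\chi(j+i)=1-2i/j+O(j^{-2})$. Therefore
\[
\omega_{kj1}=\frac{(1+\epsilon_j)(1+\epsilon_k')}{jk},\qquad\omega_{kji}\le\frac C{k^2}\quad(i\ge2),
\]
with $\epsilon_j,\epsilon'_j=O(1/j)$. Use the norm $\|g\|=\sum|[g]_i|\rho^i$, with $\rho$ so small that $\|U\|\sum_j\omega_{kj1}\le1/2$ for all $k$. Then \eqref{eq:g} gives $\|g_k\|\le2$, and then $\|g_k-1\|\le Ck^{-1}\log 2k$.

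For $i=1$ we have $[Ug_j]_1=U_1$, and $k\sum_j\omega_{kj1}=\frac12\log k+\mathrm{const}+O(k^{-1}\log2k)$. For $i\ge2$, replacing $g_j$ by $1$ in \eqref{eq:g} makes an error of total norm $O(k^{-2}\log^22k)$. Finally, $t_k=1/(k+2)$ satisfies $\chi(k+i)t_k-\chi(k)t_{k-2}=2(i-1)+O(i^2/k)$. Solving this recurrence as in \eqref{eq:g}, we get
\[
\sum_j\omega_{kji}=\frac1{2(i-1)k}+O(ik^{-2}\log2k)\qquad(i\ge2).\qedhere
\]
\end{proof}

Let $h^o$ be the odd part of $h$. For $G=\sum_{k\ge1}c_kz^k$ put
\[
\mathcal DG(z)=\frac z2\big(G'(z)+G'(-z)\big)=\sum_{k\text{ odd}}kc_kz^k,\qquad\mathcal LG(z)=\sum_k(\log k)c_kz^k.
\]
Fix $r_1<r_0/4$ such that Lemma~\ref{L:g} holds on $|z|\le2r_1$. If $U_1=0$ then $h^o\ne0$, because $U$ is not even. In that case we also require that $h^o$ have no zero in $0<|z|\le r_1$.

\begin{lemma}\label{L:refl}
Let $J$ be large, $r\le r_1$, and let $G=\sum_{k\ge J}c_k\phi_k$ be a finite sum with $\|G\|_r\le2$. On $|z|=r$, with constants independent of $J$, $r$ and $G$,
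\begin{enumerate}
\item[{\rm (a)}] $G(-z)=(-1)^{l+1}G(z)+O(J^{-1/4})$;
\item[{\rm (b)}] $\mathcal DG=h^oG-\frac12U_1z\,\mathcal LG+O(J^{-1/4})$ if $l$ is odd.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G_0=\sum c_kz^k$. By the Cauchy--Schwarz inequality and Parseval's identity,
\[
\sum|c_k|r^kk^{-3/4}\le CJ^{-1/4}\|G_0\|_r.
\]
By Lemma~\ref{L:g}, both $\phi_k-z^k$ and $\mathcal L(\phi_k-z^k)$ are $O(r^kk^{-3/4})$ on $|z|=r$. So $\|G_0\|_r\le4$ for large $J$, and both $G-G_0$ and $\mathcal L(G-G_0)$ are $O(J^{-1/4})$. This gives (a). If $l$ is odd, each $k$ is even, and Lemma~\ref{L:g} gives $\mathcal D\phi_k=z^k\big(h^o-\frac12U_1z\log k+O(k^{-3/4})\big)$. Summing over $k$ yields (b).
\end{proof}

\begin{lemma}\label{L:radius}
Let $w\ne0$ be holomorphic on $|z|<r_0$ with $w(0)=0$. If $J$ exceeds an absolute constant, there are $r\in[r_1/2,r_1]$ and $\nu\ge J$ such that $F=(w/\|w\|_r)^J$ satisfies
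\[
\|\mathcal L(F^j)-(\log\nu)F^j\|_r\le C\qquad(j=1,2,3),
\]
with $C$ absolute.
\end{lemma}
\begin{proof}
The right derivative $\nu(s)$ of the convex function $s\mapsto J\log\|w\|_{e^s}$ is non-decreasing and at least $J$. For each $i$ with $2^i\ge J/2$, remove the points within distance $2^{1-i/2}$ of the place where $\nu(s)$ crosses $2^i$, if there is one. The removed set has measure $O(J^{-1/2})$, so some $s\in[\log(r_1/2),\log r_1]$ remains. Put $r=e^s$ and $\nu=\nu(s)$. Then $\nu/2\le\nu(s')\le2\nu$ whenever $|s'-s|\le\nu^{-1/2}$.

Let $G=F^j$ and $|z|=r$. By Frullani's integral,
\[
\mathcal LG(z)-(\log\nu)G(z)=\int_0^\infty\big(e^{-\nu t}G(z)-G(e^{-t}z)\big)\frac{dt}t.
\]
Since $\|G\|_{re^{1/\nu}}\le e^6$, we have $\|zG'\|_r\le C\nu$, so the integral over $t\le1/\nu$ is bounded. The rest is bounded too, because $|G(e^{-t}z)|$ is at most $e^{-\nu t/2}$ for $t\le\nu^{-1/2}$, and at most $e^{1-t-\sqrt\nu/2}$ for larger $t$.
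\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:N}]
We derive a contradiction from $\delta\ne0$. Fix a large $J$, and apply Lemma~\ref{L:radius} to each term of the sequence $w$ of Lemma~\ref{L:w}. After multiplying $F$ by a unimodular constant, we have $F(z_*)=1=\|F\|_r$ for some $z_*$ with $|z_*|=r$. Put $\eta=F(-z_*)$. By Lemma~\ref{L:w}, each of $F,F^2,F^3$ differs negligibly from a sum as in Lemma~\ref{L:refl}. So, for large $n\in I$, they satisfy the conclusions of that lemma. The constants below do not depend on $J$.

If $l$ is even, (a) gives $\eta=-1+O(J^{-1/4})$ and $\eta^2=-1+O(J^{-1/4})$, a contradiction. If $l$ is odd, then $\eta=1+O(J^{-1/4})$. Consider
\[
p(y)=\tfrac13y^3-\tfrac12(1+\eta)y^2+\eta y.
\]
We have $p'(1)=p'(\eta)=0$, so $\mathcal D(p(F))(z_*)=0$. Also $p(1)=\frac13+O(J^{-1/4})$. Applying (b) and Lemma~\ref{L:radius} to $F,F^2,F^3$, we obtain
\[
\big|h^o(z_*)-\tfrac12U_1z_*\log\nu\big|\le C\big(J^{-1/4}+|U_1|\big).
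\]
If $U_1\ne0$, this fails for large $J$ since $\nu\ge J$. If $U_1=0$, it fails for large $J$ since $h^o$ has no zero in $r_1/2\le|z|\le r_1$.

Hence $\delta=0$. As the pole was arbitrary, $T$ has trivial monodromy.
\end{proof}

\section{Proofs of Theorem~\ref{T:D} and Theorem~\ref{T:S}}\label{S:D}
We follow the Baire category scheme of \cite{BM,BP}. As in the known constructions for $D$ and for weighted shifts \cite{Shk,BCJP}, the generators are perturbed by terms of high degree. Here the perturbation must also cancel orbits which may grow exponentially.

Let $TA=AP(D)$, so that $\deg P=N$, and put $\E_k=\ker P(D)^k$. An \emph{exponential polynomial} is a finite sum of \emph{components} $e^{\mu z}\pi_\mu(z)$, with $\pi_\mu$ polynomials. The space $\E_k$ consists of those in which each $\mu$ is a root of $P$, of multiplicity $r_\mu$ say, and $\deg\pi_\mu<r_\mu k$. In particular $z\E_k\subset\E_{k+1}$.

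\begin{lemma}\label{L:B}
There are a polynomial $q$ without zeros in $\Omega$ and a linear map $B$ on the exponential polynomials such that $qA$ has polynomial coefficients, $ABG=qG$, and
\begin{enumerate}
\item[{\rm (a)}] $|P(D)^nBG(z)|\le C^{n+1}e^{C|z|}\sup_\zeta|G(\zeta)|e^{-|\zeta|}$ for all polynomials $G$ and $n\ge0$;
\item[{\rm (b)}] $T^n(qe^{\mu z}\pi)=0$ if $P(\mu)=0$ and $\pi$ is a polynomial of degree at most $r_\mu n-C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $A=\sum_{i\le s}\alpha_iD^i$ with $\alpha_s\ne0$. Each $Ae^{\xi z}$ solves $Tu=P(\xi)u$, so the $\alpha_i$ are holomorphic on $\Omega$. Comparing coefficients of $D^{N+s-1}$ in $TA=AP(D)$ shows that $\alpha_s'/\alpha_s$ is holomorphic on $\Omega$, so $\alpha_s$ has no zero there.

The kernel of $A$ is finite-dimensional and invariant under $P(D)$, so it has a basis $k_1,\dots,k_s$ of exponential polynomials. Their Wronskian is an entire function of exponential type with logarithmic derivative $-\alpha_{s-1}/\alpha_s$. It is thus an exponential times a polynomial $q_0$ without zeros in $\Omega$. Choose $q$, without zeros in $\Omega$, so that all $q\alpha_i$ and $q/(\alpha_sq_0)$ are polynomials. Variation of parameters solves $Au=qG$ by
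\[
BG=\sum_ik_i\int_0^z\tilde k_iG,
\]
where the $\tilde k_i$ are fixed exponential polynomials. (If $s=0$, take $BG=qG/\alpha_0$.) This and Cauchy's estimates give (a).

If $G=e^{\mu z}\pi$, the $\mu$-component $u$ of $BG$ has degree at most $\deg\pi+C$ and satisfies $Au=qG$. Then $T^n(qG)=AP(D)^nu$, which gives (b).
\end{proof}

We may take $q$ monic. Put $w=zq$ and
\[
\nu=\lfloor n/\sqrt{\log n}\rfloor,\qquad L=\lfloor\nu/(2N)\rfloor,\qquad\epsilon=\exp\big(-n(\log n)^{3/4}\big).
\]
Then $C^n\le n^{\nu}$, $C^n/L!\to0$ and $\epsilon\,n^{C\nu}\to0$ for each $C$, while $1/\epsilon=n^{o(n)}$.

\begin{lemma}\label{L:u}
Let $M\in\N$, and let $\eta=\eta_n$ be entire functions with $|\eta(z)|\le C^ne^{C|z|}$. There are $u=u_n\in\E_{n+L}$ such that $u/w^{M\nu}$ is an exponential polynomial,
\[
P(D)^nu-\eta\to0\ \text{ in }H(\C),\qquad\text{and}\qquad\|u\|_R\le n^{-Nn+O(\nu)}\ \text{ for each }R.
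\]
\end{lemma}
\begin{proof}
Fix a root $\mu$ of $P$ and write $P(\mu+\xi)=\xi^rP_1(\xi)$, with $r=r_\mu$. Let $\pi$ consist of the terms of degree less than $L$ in the Taylor series of $e^{-\mu z}\eta$. Then $\|\eta-e^{\mu z}\pi\|_R\le C^n/L!\to0$. Apply the power series $P_1(D)^{-n}$ to $\pi$, and integrate $rn$ times from $0$. This gives a polynomial $\pi_0$ of degree less than $rn+L$ with $P(D)^n(e^{\mu z}\pi_0)=e^{\mu z}\pi$. Since the $i$-th coefficient of $P_1^{-n}$ is at most $C^{n+i}$, the $i$-th coefficient of $\pi_0$ is at most $C^n/i!$ in modulus.

Let $e=\deg w^{M\nu}=O(\nu)$, and divide: $\pi_0=w^{M\nu}\pi_1+\pi_2$ with $\deg\pi_2<e$. Then $e^{\mu z}\pi_2\in\E_n$. At infinity $w^{-M\nu}=\sum_{i\ge0}c_iz^{-e-i}$ with $|c_i|\le C^{\nu+i}$. So the $i$-th coefficient of $\pi_1$ is also at most $C^n/i!$, and $|e^{\mu z}\pi_1(z)|\le C^ne^{C|z|}$.

Let $k=n-e$, let $S$ be the right inverse of $P(D)$ based at $0$, and put
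\[
\tilde u=S^kP(D)^k(e^{\mu z}\pi_1).
\]
By Lemma~\ref{L:basic}(b), $\|\tilde u\|_R\le C^nk^{-Nk}=n^{-Nn+O(\nu)}$. Moreover $\tilde u-e^{\mu z}\pi_1\in\E_k$ and $w^{M\nu}\E_k\subset\E_n$. Hence $u=w^{M\nu}\tilde u$ differs from $e^{\mu z}\pi_0$ by an element of $\E_n$, and has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:D}]
Fix $d\ge1$ and $m\ge2$, and let $\alpha$ run over the multi-indices in $\N_0^d$ with $1\le|\alpha|\le m$. Let $p_1,\dots,p_d$ and $y_\alpha$ belong to $q\C[z]$, which is dense in $H(\Omega)$. We construct $f=(f_1,\dots,f_d)$, depending on $n$, with
\begin{equation}\label{eq:goal}
f_i\to p_i\qquad\text{and}\qquad T^n(f^\alpha)\to y_\alpha\qquad\text{in }H(\Omega).
\end{equation}
This suffices. Indeed, by Baire's theorem a generic sequence $(f_i)$ is then dense in $H(\Omega)$ and such that, for all $d$ and $m$, the tuple $(f^\alpha)_\alpha$ is hypercyclic for $T\oplus\dots\oplus T$. So each non-zero polynomial without constant term in the $f_i$ is hypercyclic, and in particular is not the zero function.

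Let $M=m^d$. Apply Lemma~\ref{L:u} to $\eta=B(y_\alpha/q)-P(D)^nB(p^\alpha/q)$ to get $u_\alpha$, and put $g_\alpha=Au_\alpha$. Then
\begin{equation}\label{eq:ga}
T^n(p^\alpha+g_\alpha)\to y_\alpha.
\end{equation}
For each integer $a$ with $|a|<M$, the function $w^{a\nu}g_\alpha/q$ is an exponential polynomial once $n$ is large. By the maximum principle on a large circle,
\begin{equation}\label{eq:size}
\|w^{a\nu}g_\alpha\|_R\le n^{-Nn+O(\nu)}.
\end{equation}
If $a<0$, the $\mu$-component of $w^{a\nu}g_\alpha/q$ has degree at most $r_\mu(n+L)-\nu+C\le r_\mu n-\nu/2+C$. So, by Lemma~\ref{L:B}(b), for each fixed polynomial $\pi$ and large $n$,
\begin{equation}\label{eq:kill}
T^n(\pi w^{a\nu}g_\alpha)=0\qquad(-M<a<0).
\end{equation}

Let $W$ be an indeterminate and put $x_i=p_i+W^{m^{i-1}}$. The products $x^\beta$ with $|\beta|<m$ are monic polynomials in $W$ over $\C[z]$, of distinct degrees less than $M$. By triangularity there are $\Lambda_\gamma\in\C[z][W^{-1}]$ ($|\gamma|<m$), of degree less than $M$ in $W^{-1}$, such that the coefficient of $W^0$ in $x^\beta\Lambda_\gamma$ is $1$ if $\beta=\gamma$ and $0$ otherwise. Now substitute $W=\epsilon w^\nu$ and set
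\[
f_i=x_i+h_i,\qquad h_i=\sum_{|\gamma|<m}\frac{\Lambda_\gamma\,g_{\gamma+e_i}}{|\gamma|+1},
\]
where $e_i$ is the $i$-th unit vector. The $h_i$ are entire, and $\|h_i\|_R\le n^{-Nn+o(n)}$ by \eqref{eq:size}. Since $W\to0$, we have $f_i\to p_i$. Expand
\[
f^\alpha=(p^\alpha+g_\alpha)+(x^\alpha-p^\alpha)+\Big(\sum_i\alpha_ix^{\alpha-e_i}h_i-g_\alpha\Big)+\rho_\alpha,
\]
where $\rho_\alpha$ collects the terms of degree at least two in the $h_i$. We estimate the images of the last three terms under $T^n$ on a compact subset of $\Omega$.

The second term is a sum of boundedly many terms $\pi W^a$, with $a\ge1$ and $\pi$ fixed. Since $T^n(qG)=AP(D)^nBG$, Lemma~\ref{L:B}(a) bounds its image by $\epsilon\,n^{O(\nu)}$.

Since $\sum_i\alpha_i=|\alpha|$, the third term is a sum of boundedly many terms $\pi W^ag_{\alpha'}$, with $0<|a|<M$ and $\pi$ fixed. Those with $a<0$ are annihilated, by \eqref{eq:kill}. Those with $a>0$ have images bounded by $\epsilon\,n^{O(\nu)}$, by \eqref{eq:size} and Lemma~\ref{L:basic}(a).

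By Lemma~\ref{L:basic}(a) again, the image of $\rho_\alpha$ is bounded by $C^nn^{Nn}n^{-2Nn+o(n)}$. All three bounds tend to zero, so \eqref{eq:goal} follows from \eqref{eq:ga}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:S}]
Theorem~\ref{T:N} gives (i)$\Rightarrow$(ii). Duistermaat and Gr\"unbaum \cite[Section~3]{DG} (see also \cite[Section~1]{GV}) proved that if $V_0$ is rational, $V_0(\infty)=0$, and $D^2+V_0$ has trivial monodromy, then $D^2+V_0$ is obtained from $D^2$ by finitely many Darboux transformations $T_{i+1}(D-\phi_i)=(D-\phi_i)T_i$, with $\phi_i$ rational. Applying this to $V_0=V-V(\infty)$ and composing the operators $D-\phi_i$, we get (ii)$\Rightarrow$(iii). Theorem~\ref{T:D} gives (iii)$\Rightarrow$(iv), and (iv)$\Rightarrow$(i) is clear.
\end{proof}

\section{Proof of Theorem~\ref{T:F}}\label{S:F}
Let $T=P(D+b)$ and $g=\exp\int b\in H(X)$. Then $T=g^{-1}P(D)g$, so $\ker T^n=g^{-1}\E_n$. We use Tijdeman's inequality~\cite{Tij} in the following form, where $B(a,r)$ denotes a closed disc:
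\begin{equation}\label{eq:Tij}
\|F\|_{B(a,R)}\le Nk\,(R/r)^{Nk}e^{CR}\,\|F\|_{B(a,r)}\qquad(F\in\E_k,\ 0<r\le R).
\end{equation}
The next lemma turns a hypercyclic algebra into an abnormally good Pad\'e-type approximation of $g$. Its proof is a variant of Siegel's lemma from transcendence theory. We assume that $\Delta$ is centered at $0$.

\begin{lemma}\label{L:Siegel}
Suppose that $T$ supports a hypercyclic algebra. Let $0<\epsilon<1/2$ and $d=\lfloor\epsilon n\rfloor$. For large $n\in I$ there are $F\in\E_{n+d}$ and a polynomial $Q$ of degree less than $d$, whose largest coefficient has modulus one, such that
\[
\|F-gQ\|_{\Delta/2}\le n^{-Nn+2\epsilon n}.
\]
\end{lemma}
\begin{proof}
Fix $m\ge6N^2/\epsilon^2$ and put $\kappa=n^{-Nn}$. List the functions $z^igv_j$ ($0\le i<d$, $1\le j\le m$) as $\xi_1,\dots,\xi_{md}$, in order of decreasing $j$. They are bounded in $L^2(\Delta)$ and lie in $\E_{n+d}$, which has dimension at most $2Nn$. So their Gram matrix $\Gamma$ satisfies
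\[
\det(\Gamma+\kappa^2)\le(Cn)^{2Nn}\kappa^{2(md-2Nn)}.
\]
This is the Gram determinant of the vectors $(\xi_t,\kappa e_t)\in L^2(\Delta)\oplus\C^{md}$. It is the product of the squared distances from each of these vectors to the span of the preceding ones. One of the distances is therefore at most
\[
\kappa\,(Cn/\kappa^2)^{Nn/(md)}\le\kappa\,n^{\epsilon n}.
\]
Thus there are $j$ and polynomials $Q_j,\dots,Q_m$ of degree less than $d$, with coefficients bounded by $n^{\epsilon n}$, such that $Q_j$ has a coefficient equal to $1$ and
\[
\Big\|\sum_{k\ge j}Q_kgv_k\Big\|_{L^2(\Delta)}\le\kappa\,n^{\epsilon n}.
\]
Using \eqref{eq:v}, replace $v_k$ by $f^k$, divide by $f^j$, and replace $f^{k-j}$ by $v_{k-j}$ for $k>j$. We get
\[
\Big\|gQ_j+\sum_{k>j}Q_kgv_{k-j}\Big\|_{\Delta/2}\le C^n\kappa\,n^{\epsilon n}.
\]
It remains to divide by the largest coefficient of $Q_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:F}]
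If $b=c+R'/R$, then $TR^{-1}=R^{-1}P(D+c)$, and Theorem~\ref{T:D} applies.

Conversely, suppose that $T$ supports a hypercyclic algebra. We must show that $b$ is bounded at infinity and has only simple poles, with integer residues. Take $F$ and $Q$ from Lemma~\ref{L:Siegel}, with $\epsilon=1/200$. By \eqref{eq:Tij}, $F$ is moderate, so $F\approx gQ$ on $X$. On each fixed disc the supremum of $|Q|$ is at least $C^{-n}$.

A turn around a pole $a$ of $b$ fixes $F$ and $Q$, and multiplies $g$ by $\zeta=\exp(2\pi i\operatorname{Res}_ab)$. So $(\zeta-1)gQ\approx0$, and $\zeta=1$. Hence the residues are integers and $g$ is single-valued.

Write $b=\alpha/\beta$ with $\alpha,\beta$ polynomials, and let
\[
H=\beta(F'Q-FQ')-\alpha FQ.
\]
Then $H\in\E_k$ for some $k\le(1+3\epsilon)n$. The expression for $H$ is unchanged when $F$ is replaced by $F-gQ$, so $\|H\|_{\Delta/4}\le n^{-Nn+3\epsilon n}$. By \eqref{eq:Tij},
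\begin{equation}\label{eq:H}
|H(z)|\le C^nn^{-Nn+3\epsilon n+\frac34(1+3\epsilon)Nn}\le n^{-n/5}\qquad(|z|\le n^{3/4}).
\end{equation}

Consider a disc $B=B(a,r)$, where either $a=0$ and $r=n^{3/4}$, or $a$ is a pole of $b$ and $r=n^{-2}$. We claim that
\begin{equation}\label{eq:lower}
\|Q\|_B\ge n^{-3\epsilon n}\qquad\text{and}\qquad\|F\|_B\ge n^{-3\epsilon n}.
\end{equation}
For the large disc this is clear. For the small disc, the first bound holds because $\deg Q<d$. For the second, fix a small $\rho>0$. Since $F\approx gQ$ on the circles of radii $\rho$ and $2\rho$ about $a$, we have $\|F\|_{B(a,\rho)}\ge C^{-n}$ and $\|F\|_{B(a,2\rho)}\le C2^d\|F\|_{B(a,\rho)}$. The three-circles theorem gives $\|F\|_B\ge(r/\rho)^{d+C}C^{-n}$, which proves \eqref{eq:lower}.

For $G=F$ or $G=Q$ we have $\|G\|_{B(a,4r)}\le C^n\|G\|_B$. By the Poisson--Jensen formula, the averages over $B$ of $\log(\|G\|_B/|G|)$ and of $r|G'/G|$ are $O(n)$. So there is a point $z$ with $r/2\le|z-a|\le r$ at which these four quantities are all $O(n)$. By \eqref{eq:H} and \eqref{eq:lower}, at this point
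\[
|b|=\left|\frac{F'}F-\frac{Q'}Q-\frac H{\beta FQ}\right|\le\frac{Cn}r+1.
\]
For the large disc, this says that $|b(z)|\le Cn^{1/4}$ at a point with $|z|\ge n^{3/4}/2$. So $b$ is bounded at infinity. For the small disc, it says that $|b(z)|\le Cn^3$ at a point with $|z-a|\le n^{-2}$. So the pole $a$ is simple.
\end{proof}

\section{Proof of Proposition~\ref{P:p}}\label{S:p}
We may assume that $\Omega$ is centered at the base point $0$.

\begin{lemma}\label{L:dense}
The space $\mathcal K=\bigcup_n\ker T^n$ is dense in $H(\Omega)$.
\end{lemma}
\begin{proof}
We may assume that $a_N=1$. Let $r<R$ with $B(0,R)\subset\Omega$, and let $\ll$ denote majorization of power series. Each $a_k\ll C(1-z/R)^{-1}$. So $F\ll(1-z/R)^{-j}$ implies $TF\ll(1+C/j)D^N(1-z/R)^{-j}$. For $F\in H(\Omega)$ this gives $T^nF\ll Cn^CD^{Nn}(1-z/R)^{-1}$. The kernel of $S$ is bounded by $|z-t|^{N-1}e^{C|z-t|}/(N-1)!$ on $B(0,r)$. Integrating along radii, we get $\|S^nT^nF\|_r\le Cn^C(r/R)^{Nn}\to0$. Finally, $F-S^nT^nF\in\mathcal K$.
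\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:p}]
Since $TS$ is the identity and $S^n\to0$ pointwise, Lemma~\ref{L:dense} shows that $T$ is mixing.

Let $f_0$ be a non-constant polynomial and $y\in H(\Omega)$, and let $B(0,R)\subset\Omega$ and $r<R$. By Baire's theorem it suffices to find $n$ and a polynomial $f$ with $\|f-f_0\|_r$ and $\|T^np(f)-y\|_r$ as small as we wish.

Put $\chi=p'(f_0)$. The subspace $\chi^2H(\Omega)$ is closed and of finite codimension. So it is the kernel of a continuous projection $\Pi$ onto a finite-dimensional subspace of $\mathcal K$. Take $v\in\mathcal K$ close to $p(f_0)$, take $n$ large, and put
\[
F=v+S^ny-\Pi\big(v+S^ny-p(f_0)\big).
\]
Then $T^nF=y$, and $F=p(f_0)+\chi^2e$ with $\|e\|_R$ small. By Taylor's formula,
\[
p(f_0+\chi u)=p(f_0)+\chi^2\big(u+O(u^2)\big).
\]
The inverse function theorem in the disc algebra of $B(0,R)$ gives a small $u$ with $p(f_0+\chi u)=F$. Any polynomial $f$ close enough to $f_0+\chi u$ on $B(0,R)$ will do.
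\end{proof}

\end{document}
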